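\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcounter{stat}
\newenvironment{stat}[1]{\par\medskip\refstepcounter{stat}\textbf{\thestat\ #1.}\ \slshape}{\par\smallskip}
\newenvironment{pf}{\par\underline{\it Proof.}\ }{\ \rule{5pt}{5pt}\par\medskip}
\newcommand{\sect}[1]{\par\bigskip\textbf{#1.}\ }
\newcommand{\R}{\mathbf R}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\begin{center}
{\large\bf Ricci type connections\\ through isotropic sections of a quadric}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract.} Baguis and Cahen showed that reducing a symplectic vector space along a quadric produces a connection with curvature of Ricci type. We prove this without calculating the curvature: the isotropic linear sections of the quadric project to totally geodesic submanifolds, and their existence forces the conclusion. The same sections then give the Ricci tensor, and with it the criterion for the reduced space to be symmetric.

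\medskip
{\it Key-words}: symplectic connections, reduction, totally geodesic submanifolds

{\it MSC 2020}: 53B05, 53D20, 53C35
\end{quote}

\sect{1} Let $\nabla$ be a symplectic connection on a symplectic manifold $(M,\Omega)$ of dimension $2n$, so that $\nabla$ has no torsion and $\nabla\Omega=0$. Put $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,Z,T)=\Omega(R(X,Y)Z,T)$. This form is skew in $X,Y$ and symmetric in $Z,T$, and its cyclic sum over $X,Y,Z$ is zero. Any 4-linear form with these properties will be called a curvature tensor. Each symmetric bilinear form $b$ gives one:
\begin{equation}\label{E}
\begin{split}
E_b(X,Y,Z,T)={}&2\Omega(X,Y)b(Z,T)+\Omega(X,Z)b(Y,T)-\Omega(Y,Z)b(X,T)\\
&+\Omega(X,T)b(Y,Z)-\Omega(Y,T)b(X,Z).
\end{split}
\end{equation}
The curvature is of \emph{Ricci type} if it has the form $E_b$ at each point, which means that its trace-free component in Vaisman's decomposition \cite{V} is zero. The Ricci tensor $\mathrm{tr}(X\mapsto R(X,Y)Z)$ is then $(2n+2)\,b(Y,Z)$.

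In \cite{BC} a reduced symplectic connection is attached to an element $A$ of the symplectic Lie algebra of $\R^{2n+2}$. The main theorem says that its curvature is of Ricci type, and is proved by expanding all second covariant derivatives and collecting terms. It is also shown there that the connection is locally symmetric exactly when $A^2$ is scalar. The main theorem can be reached as well through parabolic contact geometry \cite{CS,CaS}, and the Ricci type condition has a twistor interpretation \cite{S}.

The proof below rests on one observation: every isotropic tangent plane of the reduced space is tangent to a totally geodesic surface, cut out of the quadric by a linear subspace. The rest is linear algebra. Deducing the form of the curvature from such surfaces is the idea of Cartan's axiom of planes, and of its K\"ahler version due to Chen and Ogiue \cite{CO}. The closest symplectic works are \cite{CGG} and \cite{F}. In \cite{CGG}, where $A^2$ is scalar and the theorem is taken as known, $A$-stable symplectic subspaces are used to produce totally geodesic submanifolds. Our subspaces are isotropic, and $A$ is arbitrary. In \cite{F}, Fox gives curvature criteria in terms of symplectic and of isotropic planes, and we claim no novelty for the algebraic Lemma \ref{alg}.

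We set up the construction in \S2, prove the main theorem in \S3 and recover the other theorems of \cite{BC} in \S4. None of these proofs relies on a quoted result.

\sect{2} Let $\omega$ be the standard symplectic form on $V=\R^{2n+2}$, $n\geq1$, and let $D$ be the ordinary derivative of $V$-valued functions. For $A\in\mathfrak{sp}(V,\omega)$ the form $h(u,v)=\omega(u,Av)$ is symmetric. Consider a non-empty quadric $h(x,x)=\mu_0$, with $\mu_0\neq0$. Replacing $A$ by $A/\mu_0$, we write it as
\[
\Sigma=\{x\in V\mid \omega(x,Ax)=1\}.
\]
As in \cite{BC}, suppose that the space $M$ of orbits of $e^{tA}$ in $\Sigma$ is a manifold and that $\pi:\Sigma\to M$ is a submersion. (If this fails, replace $\Sigma$ by a flow box of the nowhere vanishing field $Ax$. Everything up to Theorem \ref{loc} remains valid.)

For $x\in\Sigma$ the plane $\mathrm{span}(x,Ax)$ is symplectic. Its $\omega$-orthogonal $H_x$ is called horizontal, and the projection of $V$ onto $H_x$ along this plane is
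\begin{equation}\label{P}
P_xv=v-\omega(v,Ax)\,x+\omega(v,x)\,Ax.
\end{equation}
Since $T_x\Sigma=(Ax)^\perp=H_x\oplus\R Ax$, vector fields $X$ on $M$ correspond to $e^{tA}$-invariant horizontal fields $\bar X$ on $\Sigma$. The maps $e^{tA}$ preserve $\omega$, $D$ and $P$. We may therefore define a non-degenerate 2-form and a connection on $M$ by
\[
\Omega(X,Y)=\omega(\bar X,\bar Y),\qquad \overline{\nabla_XY}=P(D_{\bar X}\bar Y).
\]
Differentiating $\omega(\bar Y,Ax)=\omega(\bar Y,x)=0$ along $\bar X$ turns the second definition into
\begin{equation}\label{conn}
\overline{\nabla_XY}=D_{\bar X}\bar Y+h(\bar X,\bar Y)\,x+\omega(\bar X,\bar Y)\,Ax,
\end{equation}
so $\nabla$ is the reduced connection of \cite{BC}.

\begin{stat}{Lemma}
$\Omega$ is a symplectic form and $\nabla$ is a symplectic connection.
\end{stat}
\begin{pf}
On $T\Sigma$ the map $P$ only removes the component along the orbits. Hence $P(D_{\bar X}\bar Y-D_{\bar Y}\bar X)=P[\bar X,\bar Y]=\overline{[X,Y]}$, and the torsion is zero. As $\omega$ is constant and $\omega(Pv,w)=\omega(v,w)$ for horizontal $w$, we have $\nabla\Omega=0$. These two facts imply $d\Omega=0$.
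\end{pf}

\sect{3} A submanifold of $M$ is \emph{totally geodesic} if $\nabla_XY$ is tangent to it whenever $X$ and $Y$ are. By the definition of curvature, $R(X,Y)Z$ is then tangent to it whenever $X,Y,Z$ are.

\begin{stat}{Lemma}\label{geo}
Every isotropic subspace $\ell\subset T_yM$ is the tangent space at $y$ of a totally geodesic submanifold.
\end{stat}
\begin{pf}
Choose $x$ over $y$ and lift $\ell$ to $\bar\ell\subset H_x$. The subspace $L=\R x\oplus\bar\ell$ of $V$ is isotropic. Since radial vectors are transversal to $\Sigma$, the section $N=L\cap\Sigma$ is a hypersurface of $L$, with $T_xN=\bar\ell$. For $z\in N$ and $v\in L$ we have $\omega(v,z)=0$, so (\ref{P}) gives $P_zv=v-\omega(v,Az)z$. Therefore
\[
P_z(L)=L\cap(Az)^\perp=T_zN.
\]
In particular $N$ is horizontal, and $\pi$ embeds a neighbourhood of $x$ in $N$ as a submanifold of $M$ tangent to $\ell$. If $X,Y$ are tangent to this submanifold, then $\bar X,\bar Y$ are tangent to $N$. Along $N$ the function $\bar Y$ thus has values in the fixed vector space $L$, and so does $D_{\bar X}\bar Y$. Hence $P(D_{\bar X}\bar Y)$ is tangent to $N$.
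\end{pf}

\begin{stat}{Lemma}\label{alg}
Let $R$ be a curvature tensor on a symplectic vector space. If $R(X,Y,X,X)=0$ whenever $\Omega(X,Y)=0$, then $R=E_b$ for some $b$.
\end{stat}
\begin{pf}
Write $R(X,Y,X,X)=\Omega(C(X),Y)$, where $C$ is a homogeneous cubic map. By hypothesis $C(X)\in(X^\perp)^\perp=\R X$. In linear coordinates this gives $X_1C_i=X_iC_1$, so $X_1$ divides $C_1$, and $C(X)=4b(X,X)X$ for a symmetric bilinear form $b$. By (\ref{E}),
\begin{equation}\label{diag}
E_b(X,Y,X,X)=4b(X,X)\,\Omega(X,Y).
\end{equation}
Thus $S=R-E_b$ satisfies $S(X,Y,X,X)=0$ for all $X,Y$. Polarizing in $X$ gives $S(X,Y,Z,X)=\frac12S(Y,Z,X,X)$, and the cyclic identity becomes
\[
0=S(X,Y,Z,X)+S(Y,Z,X,X)-S(X,Z,Y,X)=2S(Y,Z,X,X).
\]
Being symmetric in its last two arguments, $S$ is zero.
\end{pf}

\begin{stat}{Theorem}\label{main}
For every $A$, the reduced connection has curvature of Ricci type.
\end{stat}
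\begin{pf}
If $\Omega(X,Y)=0$, then $\ell=\mathrm{span}(X,Y)$ is isotropic. By Lemma \ref{geo} the vector $R(X,Y)X$ lies in $\ell$, so it is $\Omega$-orthogonal to $X$. Now apply Lemma \ref{alg}.
\end{pf}

\sect{4} To decide when $M$ is symmetric we need the form $b$ with $R=E_b$, which is unique by (\ref{diag}). It can be read off from the sections $N$.

\begin{stat}{Lemma}\label{ric}
One has $b(X,Y)=h(\bar X,\bar Y)$.
\end{stat}
\begin{pf}
Let first $n\geq2$. Take an isotropic plane $\ell$, and identify the surface $N$ of Lemma \ref{geo} locally with its image in $M$. For fields tangent to $N$, formula (\ref{conn}) reads $\nabla_YZ=D_YZ+h(Y,Z)x$. Since $Px=0$ and $D_Xx=X$, we get $\nabla_X\nabla_YZ=P(D_XD_YZ)+h(Y,Z)X$. As $D$ is flat,
\[
R(X,Y)Z=h(Y,Z)X-h(X,Z)Y\qquad(X,Y,Z\in\ell).
\]
Formula (\ref{E}), with $X,Y,Z\in\ell$ and $T$ arbitrary, gives the same equation with $b$ in place of $h$. Taking $X,Y$ independent and $Z=X$, we find $b(X,X)=h(X,X)$. This suffices, because every vector lies in an isotropic plane.

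If $n=1$, perform the reduction for $A\oplus0$ on the symplectic sum $V\oplus\R^2$. The quotient is $M\times\R^2$, and along $\Sigma\times\{0\}$ the projection is $P\oplus\Id$. Hence $M\times\{0\}$ is totally geodesic and inherits its own $\Omega$ and $\nabla$. The curvature formula just proved for $M\times\R^2$ restricts to the required one on $M$.
\end{pf}

The remaining steps are close to those of \cite{BC} and \cite[\S7]{CGS}. The reflection used for Theorem \ref{glob} is taken from the latter.

\begin{stat}{Theorem}\label{loc}
The reduced space is locally symmetric, that is $\nabla R=0$, exactly when $A^2=\lambda\,\Id$ for some real $\lambda$.
\end{stat}
\begin{pf}
We have $\nabla_XR=E_{\nabla_Xb}$, so by (\ref{diag}) the condition is $\nabla b=0$. Lemma \ref{ric}, formula (\ref{conn}) and $h(x,\bar Y)=0$ give
\[
(\nabla_Xb)(Y,Y)=2h(D_{\bar X}\bar Y-\overline{\nabla_XY},\bar Y)=-2\,\Omega(X,Y)\,\omega(\bar Y,A^2x).
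\]
So $\nabla b=0$ if and only if $A^2x\in H_x^\perp=\mathrm{span}(x,Ax)$ for all $x\in\Sigma$. Because $\omega(x,A^2x)=-\omega(Ax,Ax)=0$, this is the same as $A^2x\in\R x$ for all $x\in\Sigma$. That holds if $A^2$ is scalar. Conversely, if it holds, the finitely many eigenspaces of $A^2$ cover the open cone $\R_{>0}\Sigma$, so one of them is $V$.
\end{pf}

\begin{stat}{Corollary}
If $A^2$ is not scalar, the reduced connection is of Ricci type and is not locally symmetric. For every $n$ this occurs with a globally defined quotient $M$.
\end{stat}
\begin{pf}
Only an example is needed. On $V=\R^{n+1}\times\R^{n+1}$, with $\omega=\sum dp_i\wedge dq_i$, take $A(p,q)=(-Bp,Bq)$, where $B=\mathrm{diag}(1,\dots,1,2)$. Then $A^2$ is not scalar and $\Sigma=\{2p\cdot Bq=1\}$. Along each orbit in $\Sigma$ the norm $|q|$ grows from $0$ to $\infty$ with positive derivative. Hence $|q|=1$ defines a global cross-section.
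\end{pf}

\begin{stat}{Theorem}\label{glob}
If $A^2=\lambda\,\Id$, the orbit space $M$ is a manifold, $\pi$ is a submersion, and $(M,\Omega,\nabla)$ is a symplectic symmetric space.
\end{stat}
\begin{pf}
Recall that $x$ and $Ax$ are independent for $x\in\Sigma$. If $\lambda<0$, the flow is therefore a free circle action. Otherwise put $\tau(x)=k^{-1}\log|Ax+kx|$ if $\lambda=k^2>0$, and $\tau(x)=(x\cdot Ax)/|Ax|^2$ if $\lambda=0$. Then $\tau(e^{tA}x)=\tau(x)+t$, so $\tau=0$ defines a global cross-section. This proves the first two assertions.

The plane $\mathrm{span}(x,Ax)$ is stable under $A$, and hence so is $H_x$. The symplectic involution $\sigma_x=\Id-2P_x$ of $V$ thus commutes with $A$. It induces an involutive automorphism $s_y$ of $(M,\Omega,\nabla)$, which fixes $y=\pi(x)$ and has differential $-\Id$ there. Finally, $\sigma_{gx}=g\sigma_xg^{-1}$ for every linear symplectic $g$ commuting with $A$. This shows that $s_y$ depends only on $y$ and that $s_ys_{y'}s_y=s_{s_y(y')}$.
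\end{pf}

\sect{5} The proof of Theorem \ref{main} uses the quadric only through Lemma \ref{geo}, so it applies to any symplectic connection with enough totally geodesic surfaces. Conversely, in dimension at least 4 every connection of Ricci type is locally isomorphic to a reduced one \cite[Theorem 4.6]{S}. In these dimensions, then, a symplectic connection is of Ricci type if and only if each isotropic tangent plane is tangent to a totally geodesic surface.

\end{document}
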